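\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Alg}{\mathrm{Alg}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf De Morgan's law, Fields and a Diagonal Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caramello and Johnstone that
De Morgan's law fails in the classifying topos for fields, and that the
largest dense subtopos in which it holds classifies the algebraic
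extensions of finite prime fields. The proof rests on the
Nullstellensatz and on the countability of the category of
finitely-generated rings.
\end{abstract}

\section*{Introduction}

Caramello \cite{caramello} proved that among the dense subtoposes of a
topos which satisfy De Morgan's law there is a largest, called its
{\em DeMorganization}. Caramello and Johnstone \cite{cj} computed it for
the coherent theory of fields. They use a site of von Neumann regular
rings, and their main step is to show, by analysing finitely-generated
field extensions of $\mathbb{Q}$, that a finitely-presented regular ring
has a finite or a cofinite set of residue characteristics. A second
dichotomy of this kind, whose proof is indicated by analogy, deals with
minimal polynomials in each characteristic; finally a rigidity lemma
reduces the resulting site to a presheaf topos. The theorem is quoted in
recent work such as \cite{cc}, but we know of no other proof.

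The purpose of the two dichotomies is to produce partitions which divide
certain infinite sets. We observe that there are only countably many sets
to be divided, so that a diagonal argument produces a partition without
any information about them. Applied to the maximal ideals of a
finitely-generated ring, this treats characteristic and algebraicity at
once. Regular rings, both dichotomies and the rigidity lemma can then be
dropped. Section 1 gives the diagonal argument and deduces that De
Morgan's law fails; section 2 identifies the DeMorganization. No result
of \cite{cj} is assumed, and from topos theory we need only the standard
description of classifying toposes by sites.

Several of the ideas are borrowed. From \cite{cj} we take the use of a
partition to obtain two cosieves which are each other's negations, and
the amalgamation of finite fields. The diagonal argument is the countable
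case of Bernstein's \cite{bernstein}; its use here resembles the proof
that convergent sequences in an extremally disconnected Hausdorff space
are eventually constant \cite{gleason}. Arrieta \cite{arrieta} has used a
more elaborate recursive splitting to find the DeMorganization of a
metric locale without isolated points, and Blechschmidt
\cite[\S17]{blechschmidt} uses closed points to study double negation in
the big Zariski topos.

\section{De Morgan's Law Fails for Fields}

All rings are commutative with $1$. We begin with the Nullstellensatz
over $\Z$, and include its usual proof for completeness.

\begin{lemma}\label{nss}
If $\m$ is a maximal ideal of a finitely-generated ring $R$, then the
field $R/\m$ is finite.
\end{lemma}

\begin{proof}
Let $D$ be the subring of $F=R/\m$ generated by a transcendence basis
over the prime field; it is a polynomial ring, possibly in no variables,
over $\Z$ or some $\Z/(p)$. Each of the finitely many generators of $F$
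is a root of a nonzero polynomial over $D$. If $g$ is the product of the
leading coefficients, then $F$ is integral over $D[1/g]$. Hence $D[1/g]$
is a field, and every prime element of $D$ divides $g$. By Euclid's
argument the factorial ring $D$ has infinitely many non-associated primes
unless $D=\Z/(p)$. So $D=\Z/(p)$, and $F$ is a finite extension of it.
\end{proof}

Let $\C$ be the category of {\em nonzero\/} finitely-generated rings, with
one object chosen from each isomorphism class. These rings are countable
and finitely presented, so $\C$ has only countably many morphisms. By a
topology we mean a Grothendieck topology on $\C\op$, whose covers we
regard as cosieves in $\C$. For a cosieve $U$ on $R$ and a morphism
$h\colon R\to S$ we write
\[
h^*U=\{k\mid kh\in U\},\qquad \neg U=\{h\mid h^*U=\emptyset\};
\]
the latter is the negation of $U$ as a subobject of $\C(R,-)$.

We use the following standard facts (see \cite[D3.1]{elephant} and
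\cite[Chapters 3 and 8]{tst}). The topos $[\C,\Set]$ classifies rings
satisfying $(0=1\vdash\bot)$, and its subtoposes are the toposes
$\Sh(\C\op,L)$, larger topologies giving smaller subtoposes. If we add
geometric axioms of the form $(\top\vdash_x\phi(x))$, where the variable
may be absent, the new theory is classified by the least topology in
which all the cosieves
\[
\{h\colon R\to S\mid \phi(h(r))\text{ holds in }S\}\qquad(R\in\C,\ r\in R)
\]
are covering. The three axioms that concern us, with their cosieves, are
\[
\begin{array}{ll}
\top\vdash_x (x=0)\vee(\exists y)(xy=1), &\qquad \Dec(r);\\[3pt]
\top\vdash \bigvee_{p\text{ prime}}(p\cdot1=0), &\qquad \Pos(R);\\[3pt]
\top\vdash_x \bigvee_{f\in\Z[X]\text{ monic}}(f(x)=0), &\qquad \Alg(r).
\end{array}
\]
The first defines the coherent theory of fields. Its classifying topos is
therefore $\Sh(\C\op,J)$, where $J$ is generated by the cosieves
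$\Dec(r)$ of morphisms sending $r$ either to zero or to a unit.

Call a cosieve on $R$ {\em $K$-covering\/} if it contains every morphism
from $R$ to a finite field. This defines a topology $K$. Maximality and
stability are clear. For transitivity, suppose that $U$ is $K$-covering
and that $h^*V$ is $K$-covering for all $h\in U$. Any morphism $h$ to a
finite field $F$ lies in $U$, so $1_F\in h^*V$ and $h\in V$. All the
cosieves $\Dec(r)$, $\Pos(R)$ and $\Alg(r)$ are evidently $K$-covering;
in particular $J\subseteq K$.

Call a topology {\em dense\/} if it has no empty covers, that is, if the
empty functor is a sheaf for it. Every nonzero ring has a maximal ideal,
so $K$ is dense by Lemma \ref{nss}, and hence so is $J$. Thus the initial
object of $\Sh(\C\op,J)$ is the empty functor, and the dense subtoposes
of $\Sh(\C\op,J)$ (those containing its initial object) correspond to the
dense topologies $L\supseteq J$. For these, De Morgan's law takes the
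following form, which is found in \cite[\S1]{caramello}.

\begin{lemma}\label{crit}
Let $L$ be a dense topology. Then $\Sh(\C\op,L)$ satisfies De Morgan's
law iff $\neg U\cup\neg\neg U$ is $L$-covering for every cosieve $U$.
\end{lemma}

\begin{proof}
Pullback preserves negations and unions, so it is enough to test the law
on subobjects of the generators $a\C(R,-)$, where $a$ is the associated
sheaf functor. These subobjects are the $aU$, for $U$ a cosieve on $R$.
Since $L$ is dense, $aX=0$ only if $X$ is empty. Hence $aV$ is disjoint
from $aU$ iff $V\subseteq\neg U$, which gives $\neg aU=a(\neg U)$. So
$\neg aU\cup\neg\neg aU=a(\neg U\cup\neg\neg U)$, and this is the whole
of $a\C(R,-)$ iff $\neg U\cup\neg\neg U$ is $L$-covering.
\end{proof}

We define the {\em support\/} of a morphism $h\colon R\to S$ of $\C$ by
\[
\supp h=\{h^{-1}(\n)\mid \n\text{ a maximal ideal of }S\}.
\]
It is nonempty, and it consists of maximal ideals of $R$, because
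$R/h^{-1}(\n)$ is a subring of the finite field $S/\n$. Consequently
$\supp kh\subseteq\supp h$ whenever $kh$ is defined. We can now give the
diagonal argument.

\begin{lemma}\label{split}
Every object $R$ of $\C$ has a cosieve $U$ such that all members of
$\neg U\cup\neg\neg U$ have finite support.
\end{lemma}

\begin{proof}
As $\C$ is countable, we may list the infinite supports of morphisms with
domain $R$ as $Z_1,Z_2,\ldots$ (the list may be finite or empty). Choose
in succession two distinct elements $\m_i,\m_i'$ of $Z_i$, different from
all those chosen earlier. Let $A$ be the set of the $\m_i$, and $B$ the
set of all other maximal ideals of $R$. Then neither $A$ nor $B$ contains
any $Z_i$, so all members of the cosieves
\[
U_A=\{h\mid\supp h\subseteq A\},\qquad U_B=\{h\mid\supp h\subseteq B\}
\]
have finite support. These cosieves are disjoint because supports are
nonempty, so $U_B\subseteq\neg U_A$. Conversely, if $h\colon R\to S$ is
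not in $U_B$, then $h^{-1}(\n)\in A$ for some maximal ideal $\n$ of $S$.
The composite $R\to S\to S/\n$ then lies in $U_A$, so $h\notin\neg U_A$.
Thus $\neg U_A=U_B$, and by symmetry $\neg U_B=U_A$. Take $U=U_A$.
\end{proof}

The field axiom lets us pass from finite supports to finite fields.

\begin{lemma}\label{fin}
Let $L\supseteq J$ be a topology in which every object has a covering
cosieve consisting of morphisms of finite support. Then $L\supseteq K$.
\end{lemma}

\begin{proof}
Let $V$ be a $K$-covering cosieve on $R$. By transitivity, it suffices to
show that $h^*V$ is $J$-covering whenever $h\colon R\to S$ has finite
support. Choose a finite set $E\subseteq R$ containing a set of
generators for each ideal in $\supp h$. The finite intersection
$\bigcap_{r\in E}\Dec(h(r))$ is $J$-covering on $S$. Let $k$ belong to
it, and pick $\m\in\supp kh\subseteq\supp h$. Since $kh$ maps $\m$ into a
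proper ideal, it sends no element of $E\cap\m$ to a unit, and so it sends
them all to zero. Hence $kh$ factors through $R\to R/\m$, which belongs
to $V$ by Lemma \ref{nss}. So $k\in h^*V$, as required.
\end{proof}

Lemmas \ref{crit}, \ref{split} and \ref{fin} together give

\begin{corollary}\label{lower}
If $L\supseteq J$ is dense and $\Sh(\C\op,L)$ satisfies De Morgan's law,
then $L\supseteq K$.\qed
\end{corollary}

\begin{proposition}\label{fail}
De Morgan's law fails in the classifying topos for fields.
\end{proposition}

\begin{proof}
Otherwise Corollary \ref{lower} gives $J\supseteq K$, so that all the
cosieves $\Pos(R)$ are $J$-covering. Then the generic field, and hence
every field, satisfies $\bigvee_p(p\cdot1=0)$. But $\mathbb{Q}$ does not.
\end{proof}

\section{The Largest Dense De Morgan Subtopos}

By Corollary \ref{lower}, the dense subtopos $\Sh(\C\op,K)$ of
$\Sh(\C\op,J)$ contains all those dense subtoposes which satisfy De
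Morgan's law. It remains to check that it satisfies the law itself, and
to name the theory which it classifies.

\begin{lemma}\label{upper}
De Morgan's law holds in $\Sh(\C\op,K)$.
\end{lemma}

\begin{proof}
Let $U$ be a cosieve on $R$ and $h\colon R\to F$ a morphism to a finite
field. By Lemma \ref{crit}, we must show that
$h\in\neg U\cup\neg\neg U$. If $h\notin\neg U$, then $kh\in U$ for some
$k\colon F\to S$. For any $l\colon F\to S'$ in $\C$, the ring
$S\otimes_F S'$ is finitely generated, and it is nonzero because $F$ is a
field. The composite of $lh$ with $S'\to S\otimes_F S'$ factors through
$kh$, and so lies in $U$. Thus no $lh$ lies in $\neg U$; that is,
$h\in\neg\neg U$.
\end{proof}

\begin{lemma}\label{axioms}
The topology $K$ is generated by the cosieves $\Dec(r)$, $\Pos(R)$ and
$\Alg(r)$.
\end{lemma}

\begin{proof}
Let $L$ be the topology which they generate; we have already seen that
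$J\subseteq L\subseteq K$. If $r_1,\ldots,r_n$ generate the ring $R$,
then
\[
\Pos(R)\cap\Alg(r_1)\cap\cdots\cap\Alg(r_n)
\]
is $L$-covering. For $h$ in this cosieve, the ring $h(R)$ is generated
over some $\Z/(p)$ by finitely many integral elements, and so is finite.
Hence only finitely many ideals contain $\ker h$, and $h$ has finite
support. Lemma \ref{fin} now gives $L\supseteq K$.
\end{proof}

Combining these two lemmas with Corollary \ref{lower}, we obtain the main
result of \cite{cj}.

\begin{proposition}\label{main}
The classifying topos for fields has $\Sh(\C\op,K)$ as its largest dense
subtopos satisfying De Morgan's law. This subtopos classifies the
geometric theory of fields of nonzero characteristic which are algebraic
over their prime fields, that is, the theory of fields with the two
further axioms
\[
\top\vdash\bigvee_{p\text{ prime}}(p\cdot1=0)\qquad\text{and}\qquad
\top\vdash_x\bigvee_{f\in\Z[X]\text{ monic}}(f(x)=0).
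\]
\end{proposition}

The same argument works over any countable field $\Lambda$ in place of
$\Z$. Take $\C$ to consist of the nonzero finitely-generated
$\Lambda$-algebras, read `finite extension of $\Lambda$' for `finite
field', omit $\Pos(R)$, and use monic polynomials over $\Lambda$ in
$\Alg(r)$. In Lemma \ref{nss} the ring $D$ is now a polynomial ring over
$\Lambda$. In Lemma \ref{axioms} the algebra $h(R)$ is
finite-dimensional, and so still has only finitely many maximal ideals.
Thus the DeMorganization of the classifying topos for field extensions of
$\Lambda$ classifies the algebraic extensions of $\Lambda$.

We end with a consequence which is proved in \cite{cj} for
$\Lambda=\Z/(p)$, and stated there without proof in characteristic $0$,
which is the case $\Lambda=\mathbb{Q}$.

\begin{corollary}
Let $\Lambda$ be a countable field. In the classifying topos for
algebraically closed extensions of $\Lambda$, the only dense subtopos
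satisfying De Morgan's law is the Booleanization.
\end{corollary}

\begin{proof}
The topology for this theory is generated by $J$ together with the
morphisms $R\to R[X]/(f)$, for $f$ monic of positive degree. All these
covers are stably nonempty, so the topology is dense. A dense De Morgan
subtopos is therefore given by a dense topology $L$ containing it, and
$L\supseteq K$ by Corollary \ref{lower}. Let $U$ be a stably nonempty
cosieve on $R$, and $h\colon R\to F$ a morphism to a finite extension of
$\Lambda$. Then $h^*U$ is nonempty, so by Lemma \ref{nss} it contains a
finite field extension $F\to F'$. This is a composite of simple
extensions, so $h^*U$ is $L$-covering. Such morphisms $h$ generate a
$K$-covering cosieve, whence $U$ is $L$-covering by transitivity. Since
$L$ is dense, it consists precisely of the stably nonempty cosieves; that
is, it is the double-negation topology.
\end{proof}

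\end{document}
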